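\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{prf}{\par\noindent{\bf Proof. }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\A}{\mathcal A}

\begin{document}

\begin{frontmatter}
\title{Boundedness and chaos in the Zeraoulia--Sprott map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Zeraoulia and Sprott asked for parameter regions in which the map
$(x,y)\mapsto(-ax(1+y^2)^{-1},\,x+by)$ is provably bounded and chaotic.
Chen, Kudryashova, Kuznetsov and Leonov treated boundedness and found an
absorbing set of size $O(|a|^3/(1-|b|))$. Here it is shown that all orbits
are bounded if and only if $|b|\le1$. For $|b|<1$ and large $|a|$, the global
attractor has size of order $a^2$, uniformly in $b$, and the exact leading
constant is found. Chaos is then proved in the region of boundedness. There is
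a topological horseshoe whenever $|a|b^2\ge64$ and $|b|<1$, and there is Devaney
chaos for every $a>36/11$ and $b$ close to $1$. For each $0<|b|<1$, there is a
chaotic attractor, in the sense of a physical SRB measure, for a set of values
of $a$ of positive measure. No computer assistance is used.
\end{abstract}
\end{frontmatter}

\section{Introduction.}

In \cite{ZS1}, Zeraoulia and Sprott introduced the planar map
\begin{equation}\label{F}
 F(x,y)=\Big(\frac{-ax}{1+y^2},\ x+by\Big)
\end{equation}
with real parameters $a,b$, and observed chaotic attractors numerically.
Somarakis and Baras \cite{SB} studied it further, analytically and
numerically. The list of open problems \cite{ZS2} asks for regions of the
$(a,b)$-plane in which \eqref{F} is both bounded and chaotic in a rigorous sense.

Chen, Kudryashova, Kuznetsov and Leonov \cite{CKKL} addressed boundedness.
They proved global asymptotic stability for $|a|,|b|<1$ and found unbounded
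orbits for $|b|>1$. For $|a|>1>|b|$ they constructed absorbing rectangles that
shrink to
\begin{equation}\label{old}
 |x|\le X_0=a^2\big(|b|\sqrt{|a|-1}+\sqrt{a^2-1}\big),\qquad
 |y|\le Y_0=\frac{X_0}{1-|b|}.
\end{equation}
They left aside the lines $|a|=1$ and $|b|=1$, as well as the question of chaos.

This paper covers the missing lines, replaces \eqref{old} by an asymptotically
exact estimate, and proves chaos. To my knowledge, no proof of chaos for
\eqref{F} has been given before. The general tools are the horseshoes of
Kennedy--Yorke and Papini--Zanolin \cite{KY,PZ}, Marotto's snap-back
mechanism \cite{Ma}, and Berger's theorem on H\'enon-like maps \cite{Be}.

Put $\lambda=|a|$ and $B=|b|$. Let $\beta=b$ if $a\le0$, and $\beta=-b$ if
$a>0$. Define
\[
 G(x,y)=\Big(\frac{\lambda x}{1+y^2},\ x+\beta y\Big).
\]
If $a\le0$, then $F=G$. If $a>0$, the reflection $x\mapsto-x$ conjugates $F$
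to $-G$. Since $G$ is odd, the orbits of $F$ and $G$ differ only in the signs
of their coordinates, and $F^2$ is conjugate to $G^2$. Below, $(x_k,y_k)$
denotes an orbit of $G$.

As in \cite{CKKL}, it helps to take two steps at once. Since
$x_k=y_{k+1}-\beta y_k$, one has
\begin{equation}\label{two}
 x_{k+2}=\frac{\lambda^2(y_{k+1}-\beta y_k)}{(1+y_k^2)(1+y_{k+1}^2)}.
\end{equation}
Hence every orbit satisfies
\begin{equation}\label{M}
 |x_k|\le M\lambda^2\quad(k\ge2),\qquad
 M=M(B)=\max_{s,t\in\mathbb R}\frac{s+Bt}{(1+s^2)(1+t^2)}.
\end{equation}
Here $\frac12\le M\le\frac12\sqrt{1+B^2}$, where the upper bound follows from
the Cauchy--Schwarz inequality.

If $B<1$, then $|y_{k+1}|\le B|y_k|+M\lambda^2$ for $k\ge2$, so a compact set
absorbs all bounded sets. Thus there is a compact global attractor $\A$.
It is the union of all bounded complete (two-sided) orbits, and each of its
neighborhoods absorbs every bounded set \cite{Ha}. On a bounded complete orbit,
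\begin{equation}\label{sum}
 y_k=\sum_{i\ge0}\beta^ix_{k-1-i}.
\end{equation}

The results are arranged in six cases:

\smallskip\noindent
$|a|\le1$, $|b|<1$: global asymptotic stability (Corollary~\ref{C1});\\
$|b|\ge1$: all orbits are bounded exactly when $|b|=1$ (Corollary~\ref{C2});\\
$|a|>1$, $|b|<1$: sharp localization of $\A$ (Corollaries~\ref{C3} and \ref{C4});\\
$|a|b^2\ge64$, $|b|<1$: a horseshoe and Li--Yorke chaos (Corollary~\ref{C5});\\
$|a|>36/11$, $ab>0$, $|b|$ near $1$: Devaney chaos (Corollary~\ref{C6});\\
$|a|$ large, $0<|b|<1$: chaotic attractors for a positive measure set of $a$
(Corollary~\ref{C7}).

\smallskip
The conditions for chaos are sufficient ones. The whole set of chaotic
parameters is not determined here.

\section{Case 1: $|a|\le1$, $|b|<1$. Global asymptotic stability.}

\begin{lemma}\label{L1}
If $B<1$ and $\lambda^2\le2$, then $x^2\le(1+B^2)\max\{\lambda^2-1,0\}$ on $\A$.
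\end{lemma}
\begin{prf}
On a bounded complete orbit put $u_k=|x_k|/\sqrt{1+B^2}$ and $u=\sup_ku_k$.
Since $u_k^2\le y_k^2+y_{k+1}^2$, formula \eqref{two} gives
$u_{k+2}\le\phi(u_k)$, where $\phi(t)=\lambda^2t/(1+t^2)\le1$. So $u\le1$.
The function $\phi$ is nondecreasing on $[0,1]$, whence $u\le\phi(u)$.
Thus $u=0$ or $u^2\le\lambda^2-1$.
\end{prf}

\begin{corollary}\label{C1}
The origin is globally asymptotically stable if and only if $|a|\le1$ and $|b|<1$.
\end{corollary}
\begin{prf}
For these parameters, Lemma~\ref{L1} and \eqref{sum} give $\A=\{0\}$.
Stability follows from $|x_k|\le|x_0|$ and $|y_k|\le|y_0|+|x_0|/(1-B)$.
If $\lambda>1$, the origin is unstable, since its eigenvalues are $\lambda$ and
$\beta$. If $B\ge1$, the orbit $(0,\beta^k)$ does not tend to the origin.
\end{prf}

\section{Case 2: $|b|\ge1$. The threshold of boundedness.}

Call an index $j$ \emph{low} if $1+y_j^2\le2\lambda$. If $j$ is not low, then
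$|x_{j+1}|\le|x_j|/2$.

\begin{lemma}\label{L2}
Let $B\le1$, let $j\ge1$ be low, and let $|x_k|\le X$ for $k\ge j$. Then
\[
 |y_n|\le X+(1+2\lambda)\sqrt{2\lambda}\qquad(n\ge j).
\]
\end{lemma}
\begin{prf}
For $k\ge1$, the Cauchy--Schwarz inequality gives
\[
 |x_k|=\frac{\lambda|y_k-\beta y_{k-1}|}{1+y_{k-1}^2}\le\lambda\sqrt{1+y_k^2},
 \qquad\text{and so}\qquad |x_kx_{k+1}|\le\lambda^3 .
\]
One may assume that $j$ is the last low index not exceeding $n$, and that $j<n$.
Then $|x_j|\le\lambda\sqrt{2\lambda}$ and
$x_{j+2}^2\le|x_{j+1}x_{j+2}|/2\le\lambda^3/2$. Therefore
\[
 |y_n|\le|y_j|+\sum_{k=j}^{n-1}|x_k|
 \le\sqrt{2\lambda}+|x_j|+X+2|x_{j+2}|\le X+(1+2\lambda)\sqrt{2\lambda}.
\]
\end{prf}

\begin{corollary}\label{C2}
For every $a$, all orbits of \eqref{F} are bounded if and only if $|b|\le1$.
A bounded absorbing set exists if and only if $|b|<1$.
\end{corollary}
\begin{prf}
Let $B\le1$. If some $j\ge2$ is low, apply \eqref{M} and Lemma~\ref{L2}.
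Otherwise $\sum|x_k|<\infty$, and again $y_k$ is bounded. An absorbing set for
$B<1$ was found in the Introduction. The orbits $(0,\beta^ky_0)$ show that both
conditions are necessary.
\end{prf}

\section{Case 3: $|a|>1$, $|b|<1$. Sharp localization of the global attractor.}

Define
\[
 m=\begin{cases}1/2,&ab\le0,\\ M(|b|),&ab>0,\end{cases}\qquad
 X=\begin{cases}\sqrt{(1+b^2)(a^2-1)},&a^2\le2,\\ ma^2,&a^2>2,\end{cases}
\]
\[
 Y=\min\Big\{\frac{X}{1-|b|},\ X+(1+2|a|)\sqrt{2|a|}\Big\}.
\]

\begin{corollary}\label{C3}
The attractor $\A$ lies in the rectangle $|x|\le X$, $|y|\le Y$. Hence every
neighborhood of this rectangle is absorbing.
\end{corollary}
\begin{prf}
Take a nonzero bounded complete orbit. By \eqref{sum} and symmetry one may
assume that $x_k>0$ for all $k$. If $ab\le0$, then $\beta\ge0$. In this case
$y_k\ge0$ by \eqref{sum}, and \eqref{two} gives $x_k\le\lambda^2/2$. Together
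with \eqref{M} and Lemma~\ref{L1}, this proves $x_k\le X$ in all cases.

The first bound in $Y$ follows from \eqref{sum}. There are arbitrarily
negative low indices, since otherwise $x_k\to\infty$ as $k\to-\infty$.
So Lemma~\ref{L2} gives the second bound.
\end{prf}

One has $X<X_0$ and $Y<Y_0$ throughout Case 3. For $a^2>2$ this holds because
$X_0>a^2$. For $a^2\le2$ it follows from
$\sqrt{1+B^2}\le1+B/2\le1+B/\sqrt{\lambda+1}$.
In the example $a=2.5$, $b=0.1$ of \cite{CKKL}, one has $X_0>15$ and $Y_0>16.7$,
whereas $X<3.15$ and $Y<3.5$. Unlike $Y_0$, the bound $Y$ stays bounded as $|b|\to1$.

Sharpness is proved by constructing backward orbits. If $\beta=-B$, then
$G(x,y)=(\xi,\eta)$ is equivalent to
\begin{equation}\label{inv}
 \xi(1+y^2)-\lambda(\eta+By)=0,\qquad x=\eta+By .
\end{equation}

\begin{lemma}\label{L3}
If $|a|\ge7$, $|b|<1$ and $ab\ge3$, then $\A$ contains the set $\Omega$ defined by
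\[
 1/\lambda\le y\le\lambda,\qquad
 B+y/\lambda\le x\le\min\{(1+B)\lambda,\ \lambda(y+B)/2\}.
\]
\end{lemma}
\begin{prf}
It suffices to show that each $(\xi,\eta)\in\Omega$ has a preimage in $\Omega$.
The quadratic polynomial in \eqref{inv} is nonpositive at $y=1$ and positive at
$y=\lambda$. Take a root $y\in[1,\lambda]$ and put $x=\eta+By$. Then
$x\le(1+B)\lambda$ and $x\ge1/\lambda+B+B(y-1)\ge B+y/\lambda$.

It remains to check that $2x\le\lambda(y+B)$. If $y\ge2$, then $\eta\le\lambda$ gives
\[
 \lambda(y+B)-2x\ge(\lambda-2B)(y-2)+B(\lambda-4)\ge0 .
\]
If $1\le y\le2$, then
$2x=2\xi(1+y^2)/\lambda\le2(1+B)(1+y^2)\le7(y+B)$. The last inequality
holds at $y=1$ and $y=2$, and hence between them by convexity.
\end{prf}

\begin{corollary}\label{C4}
If $|a|\ge7$, $|b|<1$ and $ab\ge3$, then $\max_{\A}|x|=ma^2$ exactly.
Moreover, as $|a|\to\infty$, uniformly in $b\in(-1,1)$,
\[
 \max_{\A}|x|=ma^2+O(|a|),\qquad \max_{\A}|y|=ma^2+O(|a|^{3/2}).
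\]
\end{corollary}
\begin{prf}
By Corollary~\ref{C3}, only lower bounds are needed. Assume $\lambda\ge7$.

First let $ab\ge3$. Let $(s,t)$ be a maximizer in \eqref{M}, and put $x_0=s+Bt$.
The critical point equations are $2sx_0=1+s^2$ and $2tx_0=B(1+t^2)$.
They give $s,t>0$ and
\[
 1-s^2=2Bst,\qquad B(1-t^2)=2st .
\]
Hence $s,t<1$ and $1-s^2=B^2(1-t^2)$. So $s\ge t$, which gives $t^2\le1/3$ and
$t=B(1-t^2)/(2s)\ge B/3$. The critical point equations also give
$x_0\ge1$ and $x_0\ge2B/\sqrt3$, and then $t\le2B/3$. Thus
$1/\lambda\le t<1$ and
\[
 B+t/\lambda\le\tfrac{23}{21}B<x_0<2\le\lambda(t+B)/2 .
\]
So $(x_0,t)\in\Omega\subset\A$. On its orbit $y_1=s$, and \eqref{two} gives
$x_2=M\lambda^2$.

Now let $ab<3$, so that $m=\frac12+O(\lambda^{-2})$. If $|y_0|\le2x_0/\lambda$
and $0<x_0\le1$, then
\[
 x_1\ge2x_0,\qquad |y_1|/x_1\le(1+2/\lambda)(1+4/\lambda^2)/\lambda\le2/\lambda .
\]
The local unstable curve of the origin belongs to $\A$ and is tangent to
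$y=x/(\lambda-\beta)$. So a short arc of it, starting at the origin, lies in the
cone $|y|\le2x/\lambda$. Its iterates stay in the cone until one of them meets the
line $x=1$. Hence $\A$ contains a point $(1,y_0)$ with $|y_0|\le2/\lambda$.
For this point, $x_2=\lambda^2/2+O(\lambda)$.

In both cases $y_2=O(\lambda)$, and therefore $y_3=x_2+O(\lambda)$.
\end{prf}

\section{Case 4: $|a|b^2\ge64$, $|b|<1$. The existence of a horseshoe.}

An orbit that starts near $(1,0)$ jumps to large $|y|$. While $|y|$ decays,
$x$ first becomes very small and then grows back. The horseshoe arises because
the duration of this excursion depends on the starting point.

Put $\Pi_n(w)=\prod_{k=0}^{n-1}(1+w^2B^{2k})$. The next lemma describes the
excursion. For use in Case 6, it allows $\lambda$ and the orbit to be complex.
The number $\beta$ is real, with $0<B<1$.

\begin{lemma}\label{L4}
Let $|\lambda|\ge64$, $1\le q\le|\lambda|/16$, $|x_0|\le B/500$,
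$|y_0|\ge8.9|\lambda|$ and $|\mathrm{Im}\,y_0|\le\frac12|\mathrm{Re}\,y_0|$. Put
\[
 E=100|x_0|/B+1.1q/|\lambda| .
\]
There is $w$ with $|w-y_0|\le E$ such that the following statements hold
whenever $|x_0|,\dots,|x_n|\le q$.
\begin{itemize}
\item[(i)] $x_{n+1}=x_0\lambda^{n+1}e^{\theta}/\Pi_{n+1}(w)$ for some $\theta$
with $|\theta|\le2E$.
\item[(ii)] If $\max\{|x_n|,|x_{n+1}|\}>|x_0|$, then
\[
 \max\{|y_n|,\ |w|B^n\}\le1.12|\lambda/y_0|+1.06q/|\lambda|<1/5 .
\]
\end{itemize}
For real data, $w$ and $\theta$ are real.
\end{lemma}
\begin{prf}
Put $Z=|y_0|-1$, and let $p\ge1$ be the least integer with $0.9Z^2B^p<|\lambda|$.
The first claim is that, for $0\le j\le p$,
\begin{equation}\label{st}
 |y_j\beta^{-j}-y_0|\le1,\qquad
 |x_j|\le|x_0|\Big(\frac{|\lambda|}{Z^2B^{j-1}}\Big)^j .
\end{equation}
Assume \eqref{st} for all $i<j$. For these $i$ one has $\mathrm{Re}\,y_i^2\ge0$,
and so $|1+y_i^2|\ge|y_i|^2\ge Z^2B^{2i}$. This gives the second inequality for $j$.
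By the choice of $p$, one also has $|x_i|\le(0.9B)^i|x_0|$ for $i<j$. Therefore
\[
 |y_j\beta^{-j}-y_0|=\Big|\sum_{i<j}x_i\beta^{-i-1}\Big|\le10|x_0|/B\le1 .
\]
This proves \eqref{st}. In particular, $|x_j|\le|x_0|$ for $j\le p$.

Put $w=y_p\beta^{-p}$ and $e_k=y_k-\beta^kw$. Then $e_p=0$ and
$e_{k+1}=\beta e_k+x_k$. For $j\le p$,
\begin{equation}\label{e1}
 |e_j|\le\sum_{i=j}^{p-1}|x_i|B^{-i-1}\le10(0.9)^j|x_0|/B .
\end{equation}
Since $|y_0|>569$, one also has
\[
 |y_p|\le(|y_0|+1)B^p<\frac{(|y_0|+1)|\lambda|}{0.9Z^2}\le1.12|\lambda/y_0|<0.126 .
\]
Now let $p\le k\le n$, and suppose that $|y_i|\le1/5$ for $p\le i<k$. For these
$i$ one has $|x_{i+1}|\ge|\lambda x_i|/1.04$. Hence
\begin{equation}\label{e2}
 |e_k|\le\sum_{i=p}^{k-1}|x_i|\le\frac{|x_k|}{|\lambda|/1.04-1}
 \le\frac{1.06|x_k|}{|\lambda|}<0.067 .
\end{equation}
So $|y_k|\le|y_p|+|e_k|<1/5$, and the induction continues. This proves (ii),
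because its hypothesis forces $n\ge p$.

Summing the geometric bounds \eqref{e1} and \eqref{e2} gives
$\sum_{k\le n}|e_k|\le E$. On the segment from $y_k$ to $\beta^kw$, either
$\mathrm{Re}\,y^2\ge0$ or $|y|\le1/5$. In both cases the derivative of
$\ln(1+y^2)$ has modulus at most $2$. Now (i) follows from
$x_{n+1}=x_0\lambda^{n+1}/\prod_{k\le n}(1+y_k^2)$.
\end{prf}

In the rest of this section everything is real, $\lambda B^2\ge64$ and $B<1$.
In particular, $\lambda>\lambda B>64$. Put
\[
 q=4/B\le\lambda/16,\qquad Q=[1,q]\times[-\tfrac15,\tfrac15].
\]

\begin{lemma}\label{L5}
If $(x_0,y_0)\in Q$, then $0<x_4\le6/\lambda^2$ and $|y_4|\ge8.9\lambda$.
If also $x_0=1$, then $|y_4|\ge0.37B\lambda^2$.
If $x_0=q$, then $|y_4|\le0.367B^2\lambda^2$ and $x_4\ge1/(2q\lambda^2)$.
\end{lemma}
\begin{prf}
One has $|y_1-x_0|\le0.2$ and $\lambda x_0/1.04\le x_1\le\lambda x_0$. Thus
$|y_2-x_1|\le1.2x_0\le0.02x_1$, and $0.942\lambda x_0\le y_2\le1.02\lambda x_0$.
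Since $1+y_1^2\le18.64/B^2$,
\[
 \frac{By_2}{x_2}\le\frac{1.02B(1+y_1^2)}{\lambda}<0.3,\qquad
 \frac{x_3}{Bx_2}=\frac{\lambda}{B(1+y_2^2)}<0.02 .
\]
For $x_0=1$, the first bound improves to $0.04$. Now $y_3=x_2+\beta y_2$ and
$y_4=\beta y_3+x_3$, so
\begin{equation}\label{y4}
 |y_3/x_2-1|\le0.3,\qquad |y_4/(\beta x_2)-1|\le0.32,
\end{equation}
with $0.06$ in place of $0.32$ when $x_0=1$.

Next, $x_2\ge\lambda^2/(1.04\,\omega)$, where $\omega=x_0+0.4+1.04/x_0$.
Clearly $\omega\le2.44x_0$. By convexity on $[1,q]$, also $\omega\le4.66/B$. Hence
\[
 x_2\ge0.394\lambda^2/x_0,\qquad x_2\ge0.206B\lambda^2 .
\]
If $x_0=q$, then $y_1\ge0.95q$, so $x_2\le1.11\lambda^2/q=0.2775B\lambda^2$.
The three bounds on $y_4$ now follow from \eqref{y4}, because
\[
 0.68\cdot0.206\cdot64>8.9,\qquad 0.94\cdot0.394>0.37,\qquad 1.32\cdot0.2775<0.367 .
\]
Finally, $x_4=\lambda^2x_2/((1+y_2^2)(1+y_3^2))$ lies between
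$1/(1.8x_0^2x_2)$ and $2.31/(x_0^2x_2)$. The bounds on $x_2$ then give both
bounds on $x_4$.
\end{prf}

A \emph{crossing} is a path in $Q$ that joins the sides $x=1$ and $x=q$.
For a compact set $K\subset Q$ and a continuous map $T$, the pair $(K,T)$
\emph{stretches} if every crossing has a subpath in $K$ whose image under $T$ is
a crossing.

\begin{lemma}\label{L6}
There are $n\ge5$ and disjoint compact sets $K_n,K_{n+1}\subset Q$ such that
$(K_n,G^n)$ and $(K_{n+1},G^{n+1})$ stretch.
\end{lemma}
\begin{prf}
For an orbit starting in $Q$, Lemma~\ref{L5} allows one to apply Lemma~\ref{L4}
at $(x_4,y_4)$, with $E\le600/4096+1.1/16<0.22$. So, if $x_i\le q$ for $4\le i<k$, then
\begin{equation}\label{ret}
 x_k=x_4\lambda^{k-4}e^{\theta}/\Pi_{k-4}(w),\qquad|\theta|\le0.44 .
\end{equation}
Let $\tau$ be the first $k\ge4$ with $x_k>q$. The product $\Pi_\infty(w)$
converges, so \eqref{ret} and Lemma~\ref{L5} show that $\tau$ is bounded on the
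side $x=q$. Let $n\ge5$ be its maximum there, and mark by $R$ an orbit that attains it.

Mark by $L$ an arbitrary orbit from the side $x=1$. Since $0.003B^2\lambda^2>12$,
Lemma~\ref{L5} gives $B|w_L|\ge|w_R|$ and $|w_L|\ge0.36B\lambda^2$. Hence
$\Pi_{k-4}(w_L)\ge w_L^2\,\Pi_{k-5}(w_R)$. Apply \eqref{ret} to $x_k^L$ and to
$x_{k-1}^R\le q$. Since $e^{0.88}<2.5$, induction on $k=5,\dots,n$ yields
\[
 x_k^L\le\frac{2.5\,\lambda q\,x_4^L}{x_4^R\,w_L^2}
 \le\frac{30q^2}{0.36^2B^2\lambda^3}
 <\frac{3704}{(\lambda B^2)^2}\cdot\frac1\lambda<\frac1\lambda .
\]
Therefore $x_k^L<1$ for $4\le k\le n+1$.

For $j\in\{n,n+1\}$, consider the continuous function
$\Phi_j=\max_{4\le k\le j}x_k$ on $Q$. It is less than $1$ on the side $x=1$ and
greater than $q$ on the side $x=q$. Put $K_j=\{1\le\Phi_j\le q\}$.

Suppose that an orbit from $K_j$ has $x_k\ge1$, where $4\le k\le j$.
Lemma~\ref{L4}(ii) gives $|y_k|<1/5$. Then $x_{k+1}\ge\lambda/1.04>q$, so $k=j$.
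Thus on $K_j$ one has $\Phi_j=x_j$, $(x_j,y_j)\in Q$ and $x_{j+1}>q$. The last
inequality shows that $K_n\cap K_{n+1}=\emptyset$. Every crossing has a subpath
in $K_j$ along which $\Phi_j$ runs from $1$ to $q$, and $G^j$ maps this subpath to
a crossing.
\end{prf}

\begin{corollary}\label{C5}
If $|a|b^2\ge64$ and $|b|<1$, then an iterate of $F$ has a compact invariant
subset of $\A$ that factors onto a full shift on at least two symbols. The map
$F|_{\A}$ has positive topological entropy and infinitely many periodic orbits,
and it is chaotic in the sense of Li and Yorke.
\end{corollary}
\begin{prf}
Let $T=G^{2n+1}$, $H_0=K_n\cap G^{-n}(K_{n+1})$ and
$H_1=K_{n+1}\cap G^{-n-1}(K_n)$. The compact sets $H_0,H_1$ are disjoint, and both
pairs $(H_i,T)$ stretch. In this situation the theorem of Papini and Zanolin
\cite{PZ} states the following. Every two-sided sequence of zeros and ones is the
itinerary through $H_0,H_1$ of a complete $T$-orbit, and every periodic sequence is the
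itinerary of a periodic orbit.

These complete orbits are bounded. Their union is a compact subset of $\A$ on
which $T$ factors onto the one-sided shift on two symbols. Since $T^2$ is
conjugate to $F^{4n+2}$, all claims but the last follow. The last one holds
because a continuous surjection of a compact metric space with positive entropy
has an uncountable Li--Yorke scrambled set \cite{BGKM}.
\end{prf}

\section{Case 5: $|a|>36/11$, $ab>0$, $|b|$ near $1$. Devaney chaos.}

Here $\beta=-B$. By \eqref{inv}, $G$ has two smooth inverse branches
\[
 g_\pm(\xi,\eta)=(\eta+By_\pm,\ y_\pm),\qquad
 y_\pm=\frac{\lambda B\pm\sqrt D}{2\xi},\qquad
 D=\lambda^2B^2+4\xi(\lambda\eta-\xi),
\]
on the set where $\xi>0$ and $D>0$. At $B=1$ there is an orbit homoclinic to a
repelling fixed point. It passes through a critical point, so Marotto's theorem
\cite{Ma} does not apply, and a direct argument is given instead. For the general
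bifurcation theory of snap-back repellers, see \cite{Gl}.

Let $B=1$ and $r=\sqrt{\lambda-1}$, and put
\[
 C=\Big(\frac{\lambda}{2r},\,r\Big),\qquad
 C'=\Big(\frac{\lambda}{2r},\,\frac{\lambda}{2r}-r\Big),\qquad P=(2r,r).
\]
Substitution gives $G(C)=C'$ and $G(C')=G(P)=P$.

\begin{lemma}\label{L7}
If $\beta=-1$ and $\lambda>36/11$, then there are points $C_j\to P$ such that
$G^{2j}(C_j)=C$ and $G^{2j}$ is a local diffeomorphism at $C_j$.
\end{lemma}
\begin{prf}
One has $G(x,r)=(x,x-r)$ and
$G^2(x,r)=\big(\lambda x/(x^2-2rx+\lambda),\,r\big)$. So the line $y=r$ is
invariant under $G^2$. In the coordinate $v=\sqrt\lambda/x$, the restriction is
\[
 f(v)=v+1/v-\gamma,\qquad \gamma=2r/\sqrt\lambda\in(5/3,2).
\]
The points $C$ and $P$ correspond to $v=\gamma$ and $v=1/\gamma$.

Put $\delta=f(1)=2-\gamma<1/3$. Let $\chi$ be the inverse of the decreasing map
$f:(0,1]\to[\delta,\infty)$. Since
$f(\delta)-\gamma=(1-\delta)(1-3\delta)/\delta>0$, the map $\chi$ sends
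$(\delta,\gamma]$ into $(\delta,1)$. As $\chi$ is decreasing, the sequence
$v_j=\chi^j(\gamma)$ tends to the fixed point $1/\gamma$ or to a $2$-cycle in
$[\delta,1]$. A $2$-cycle $\{v,v'\}$ of $f$ satisfies $vv'=1/2$ and $v+v'=\gamma$.
Then $(1-v)(1-v')=3/2-\gamma<0$, which is impossible in $[\delta,1]$.
Hence $C_j=(\sqrt\lambda/v_j,\,r)\to P$.

The Jacobian of $G$ vanishes only where $2xy=1+y^2$. At $(x,r)$ this means
$v=\gamma$, and at $(x,x-r)$ it means $v=1$. Neither value occurs, since
$v_j<1<\gamma$ for $j\ge1$.
\end{prf}

\begin{lemma}\label{L8}
Let $\lambda_0>36/11$. There are a closed disc $U$ and an integer $N$ such that,
for all $(\lambda,\beta)$ near $(\lambda_0,-1)$, two inverse branches of $G^N$
are contractions of $U$ into its interior with disjoint images.
\end{lemma}
\begin{prf}
First take $(\lambda,\beta)=(\lambda_0,-1)$. Then $D(P)=(3\lambda-4)^2>0$,
$g_+(P)=P$ and $g_-(P)=C'$. Also $D(C')=0$, and both branches extend continuously
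to $C'$ with value $C$.

The Jacobian matrix of $G$ at $P$ has trace $0$ and determinant $3-4/\lambda>1$.
Its two eigenvalues have the same modulus, greater than $1$, so they have no
resonances. By Poincar\'e's linearization theorem, there is a real analytic
coordinate $\zeta\in\mathbb C$, centered at $P$, in which
$g_+(\zeta)=i\rho\zeta$ with $0<\rho<1$. Since $g_-$ is a local diffeomorphism
and $\partial D/\partial\eta\ne0$,
\[
 D(g_-(\zeta))=l(\zeta)+O(|\zeta|^2)
\]
for a nonzero real linear form $l$.

By Lemma~\ref{L7}, a smooth inverse branch $\psi$ of an iterate of $G$ maps a disc
$U$ centered at $C$ into this chart. Here $\psi(C)\ne P$, since $C\ne P$.
The map $g_+$ turns by a right angle. So, after composing $\psi$ with $g_+$ at
most three times and shrinking $U$, one has $l\circ\psi>0$ on $U$.

Put $\psi_k=g_-\circ g_+^{4k}\circ\psi$ and $\varepsilon=\rho^{4k}$. For large $k$,
uniformly on $U$,
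\[
 \psi_k=C'+O(\varepsilon),\qquad \|\psi_k'\|=O(\varepsilon),\qquad
 c_1\varepsilon\le D\circ\psi_k\le c_2\varepsilon,
\]
with constants $c_1,c_2>0$. Hence the maps $\Psi_\pm=g_\pm\circ\psi_k$ are smooth
on $U$, with $\Psi_\pm=C+O(\sqrt\varepsilon)$ and
$\|\Psi_\pm'\|=O(\sqrt\varepsilon)$. Fix $k$ so large that they contract $U$ into its interior.

Both maps are right inverses of the same iterate $G^N$. A common point of their
images would therefore be $\Psi_+(z)=\Psi_-(z)$ for a single $z$, contrary to
$D(\psi_k(z))>0$. Finally, $\Psi_\pm$ are finite compositions of the branches
$g_\pm$, taken at points where $D>0$. They depend continuously on
$(\lambda,\beta)$ in $C^1(U)$, so all these properties persist.
\end{prf}

\begin{corollary}\label{C6}
For each $a$ with $|a|>36/11$ there is $\varepsilon(a)>0$ with the following
property. If $ab>0$ and $\big||b|-1\big|<\varepsilon(a)$, then $F$ has a compact
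invariant set on which it has positive entropy and is chaotic in the sense of
Devaney. For $1-\varepsilon(a)<|b|\le1$, all orbits are bounded as well.
\end{corollary}
\begin{prf}
The two contractions of Lemma~\ref{L8} have a Cantor limit set $\Lambda$, on which
$G^N$ is conjugate to the one-sided shift on two symbols. Identify $F^{2N}$ with
$G^{2N}$. On the infinite compact set $\bigcup_{j<2N}F^j(\Lambda)$, the map $F$ is
transitive and has dense periodic points and positive entropy. Transitivity and
density of periodic points imply sensitive dependence \cite{Ba}.
Boundedness follows from Corollary~\ref{C2}.
\end{prf}

\section{Case 6: $|a|$ large, $0<|b|<1$. The existence of chaotic attractors.}

The chaotic sets of Cases 4 and 5 need not attract a set of positive area. To
obtain one that does, the return map near $(1,0)$ is rescaled to the quadratic
family, in the spirit of the treatment of homoclinic tangencies in \cite{MV}.
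Fix $b$ and put $\kappa=-\ln B$. Implied constants in this section may depend on $b$.

\begin{lemma}\label{L9}
There are real numbers $L_n=\kappa n/4+O(1)$ such that, in the variables
$(W,V,c)$ defined by
\[
 x=\exp\frac{2(W+1)}{n},\qquad y=\frac{V}{n^3},\qquad
 \lambda=\exp\Big(L_n-\frac{2(c+2)}{n^2}\Big),
\]
the map $G^n$ becomes $R_n(W,V)=(W^2+c,\,0)+H_n(W,V,c)$, where $H_n\to0$ in
$C^2([-5,5]^3)$ as $n\to\infty$.
\end{lemma}
\begin{prf}
The function $S(v)=\sum_{j\ge0}\ln(1+B^{2j}e^{2v})$ is holomorphic for
$|\mathrm{Im}\,v|<\pi/2$. For $S_0(v)=S(v)-v^2/\kappa-v$ one has
\[
 S_0(v)-S_0(v-\kappa)=\ln(1+e^{-2v}).
\]
Summing these increments shows that $S_0$ is bounded for $\mathrm{Re}\,v\ge0$,
$|\mathrm{Im}\,v|\le1$. Cauchy's estimates then give $S'(v)=2v/\kappa+O(1)$ and
$S''(v)=O(1)$ for $\mathrm{Re}\,v\ge1$, $|\mathrm{Im}\,v|\le1/2$.

By the intermediate value theorem, for large $n$ there is
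$L=L_n=\kappa n/4+O(1)$ with
\begin{equation}\label{Ln}
 (n-2)L=\ln2+S(v_0),\qquad v_0=2L-\ln2 .
\end{equation}
Note that $S'(v_0)=n+O(1)$.

Let $W,V,c$ be complex numbers of modulus at most $6$. Write $x_0=e^u$ and
$\lambda=e^{L+h}$, so that $u=O(n^{-1})$, $h=O(n^{-2})$ and $y_0=O(n^{-3})$.
Put $\varepsilon=e^{-L}$, which is exponentially small in $n$.
By \eqref{two}, $x_2=e^v$ with
\[
 v=2(L+h)-\ln(2\cosh u)+O(n^{-3})=v_0+2h-u^2/2+O(n^{-3}).
\]
Also $y_2=\lambda e^u(1+O(n^{-6}))$. Hence
\[
 \ln x_3=L+h-\ln2-2u+O(n^{-2}),\qquad x_4=O(\varepsilon^2),
\]
and both $y_3$ and $y_4/\beta$ have the form $e^{v+O(\varepsilon)}$.
By \eqref{Ln} and Taylor's formula,
\begin{equation}\label{sig}
 \sigma:=\ln x_3+(n-3)(L+h)-S(v)=-nh-2u+nu^2/2+O(n^{-2}).
\end{equation}
In particular, $\sigma=O(1/n)$.

Apply Lemma~\ref{L4} at $(x_4,y_4)$ with $q=2$. Then $E=O(\varepsilon)$ and
$w/\beta=e^{v+O(\varepsilon)}$, so
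\[
 (1+y_3^2)\,\Pi_\infty(w)=\exp\big(S(v)+O(n\varepsilon)\big).
\]
Let $N$ be the first index in $[4,n)$ with $|x_N|>2$, and let $N=n$ if there is
none. Then $|w|B^{N-4}=O(\varepsilon)$. This follows from Lemma~\ref{L4}(ii) if
$N<n$, and from $B^n=O(\varepsilon^4)$ if $N=n$. So
$\Pi_{N-4}(w)=\Pi_\infty(w)(1+O(\varepsilon^2))$, and Lemma~\ref{L4}(i) gives
\[
 x_N=\lambda^{N-n}\exp\big(\sigma+O(n\varepsilon)\big).
\]
For $N<n$ this contradicts $|x_N|>2$. Thus $N=n$ and
$\ln x_n=\sigma+O(n\varepsilon)$. In particular $|x_4|<|x_n|\le2$, and
Lemma~\ref{L4}(ii) gives $y_n=O(\varepsilon)$.

By \eqref{sig}, the new coordinates of $(x_n,y_n)$ are
\[
 \tfrac n2\ln x_n-1=(c+2)-2(W+1)+(W+1)^2-1+O(1/n)=W^2+c+O(1/n)
\]
and $n^3y_n=O(1/n)$. No denominator $1+y_k^2$ vanishes along these orbits. So
$H_n$ is holomorphic and $O(1/n)$ on the polydisc of radius $6$, and Cauchy's
estimates finish the proof.
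\end{prf}

An invariant probability measure is \emph{physical} if its basin has positive
area. The basin consists of the points whose time averages converge to the measure.
A \emph{hyperbolic SRB measure} has one positive and one negative Lyapunov
exponent and is absolutely continuous along unstable curves; see \cite{Be} for the
definition in the noninvertible case.

The main theorem of Berger \cite{Be} gives the following. If
$H:\mathbb R^3\to\mathbb R^2$ has sufficiently small $C^2$ norm, then the map
$(W,V)\mapsto(W^2+c,0)+H(W,V,c)$ has an ergodic, physical, hyperbolic SRB measure
for a set of $c\in[-2,0]$ of positive Lebesgue measure. Invertibility is not required.

\begin{corollary}\label{C7}
Let $0<|b|<1$. Consider the set of $a$ for which \eqref{F} has an ergodic, physical,
hyperbolic SRB measure. For every $A>0$, this set has positive Lebesgue measure
both in $(A,\infty)$ and in $(-\infty,-A)$.
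\end{corollary}
\begin{prf}
Fix the sign of $a$, and with it $\beta$. Take a large even $n$. Let
$\varphi:\mathbb R\to(-5,5)$ be a smooth diffeomorphism that equals the identity
on $[-4,4]$ and has bounded first and second derivatives. By Lemma~\ref{L9},
Berger's theorem applies to
\[
 \widetilde R(W,V)=(W^2+c,0)+H_n(\varphi(W),\varphi(V),\varphi(c)).
\]
Let $c\in[-2,0]$ be one of the resulting parameters, and let $\mu$ be its measure.

Under $\widetilde R$, points with $|W|>3$ escape to infinity, and every image point
has $|V|\le1$. So the rectangle $[-3,3]\times[-1,1]$ contains the support of
$\mu$ and, after one step, every orbit of its basin. Near this rectangle
$\widetilde R=R_n$. Moreover, $\widetilde R(W,V)=R_n(W,\varphi(V))$ for $|W|\le3$.
Thus the diffeomorphism $(W,V)\mapsto(W,\varphi(V))$ carries the basin for
$\widetilde R$ into the basin for $R_n$, which therefore has positive area.

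Since $n$ is even, $R_n$ is $F^n$ written in other coordinates. Hence
$\frac1n\sum_{j<n}F^j_*\mu$ is the required measure. Finally, $c\mapsto\lambda$ is
a diffeomorphism, and $L_n\to\infty$.
\end{prf}

\end{document}
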